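\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[An integral test for asymptotic completeness]{An integral test for asymptotic completeness of Schr\"odinger equations with a vanishing potential well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $i\partial_tu=(H_0-g(t)W)u$ in dimensions $d\le3$, where $H_0\geq0$ has a resonance at zero energy and $g(t)\to0$. The well has one bound state, whose binding energy $E(t)$ tends to zero. In the critical range, where $tE(t)$ varies slowly, we prove that every solution scatters if and only if
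$$\int^\infty E(t)\,e^{-2\pi tE(t)}\,dt=\infty .$$
In particular, in all three dimensions the transition occurs at $E(t)=\frac{\log\log t}{2\pi t}$.
\end{abstract}

\maketitle

\section{Introduction}

Consider the equation
\begin{equation}\label{eq}
i\partial_tu=H(t)u,\qquad H(t)=H_0-g(t)W,\qquad t\ge1,
\end{equation}
on $L^2(\R^d)$, where $g$ is positive, continuous and tends to zero. The operator $H_0$ has a zero energy resonance $\psi$, and is one of the following.
\begin{itemize}
\item For $d=1,2$, we take $H_0=-\Delta$ and $\psi=1$.
\item For $d=3$, we take $H_0=-\Delta+V_0\ge0$, with $V_0$ a real Schwartz function for which zero is a resonance but not an eigenvalue. Then $\psi$ is the solution of $H_0\psi=0$ with $\psi(x)\sim(2\pi)^{-1/2}|x|^{-1}$ at infinity.
\end{itemize}
The function $W$ is real and bounded, decays faster than any power, and satisfies $\int W\psi^2=1$. It may change sign.

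Let $U(t,s)$ be the propagator of \eqref{eq}. The wave operator
$$\Omega=\operatorname*{s-lim}_{t\to\infty}U(1,t)e^{-itH_0}$$
always exists. We call \eqref{eq} \emph{asymptotically complete} if $\Omega$ is unitary. Equivalently, $e^{itH_0}u(t)$ converges in $L^2$ for every solution $u$.

Because of the resonance, an arbitrarily weak well has a bound state \cite{Si,KS}. To leading order its binding energy is
\begin{equation}\label{E}
E(t)=\tfrac14g(t)^2\quad(d=1,3),\qquad E(t)=c_We^{-4\pi/g(t)}\quad(d=2),
\end{equation}
where, with $\gamma$ denoting Euler's constant,
$$c_W=4e^{-2\gamma}\exp\Big(-2\iint\log|x-y|\,W(x)W(y)\,dx\,dy\Big).$$
We take \eqref{E} as the definition of $E$. The question is how quickly the well has to disappear in order to release the particle.

Scattering for potentials with some integrability in time goes back to Howland \cite{Ho} and Davies \cite{Da}; see \cite{Ko} for recent results. Small perturbations of $-\Delta$ in $\R^3$, where zero is regular, need no time decay at all; see \cite{RS} and the references there. Yafaev \cite{Y1} discovered that a well which vanishes as $t\to\infty$ can nevertheless hold a particle forever. He gave sufficient conditions for completeness in \cite{Y2,Y3}, and studied zero-range wells in \cite{Y4}. The trapped solutions spread slowly, and are examples of the weakly localized states surveyed in \cite{So}. Related adiabatic problems, in which an eigenvalue reaches the continuum at a finite time, are treated in \cite{CJKN,SP}.

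The critical scale is $E(t)\approx1/t$, that is, $g(t)\approx t^{-1/2}$ on the line. Perturbative proofs of completeness need $tE(t)$ to be small, and adiabatic constructions of trapped solutions need it to grow fast enough. To our knowledge no necessary and sufficient condition has been obtained in the range between. We prove one here.

\begin{theorem}\label{main}
Write $E(t)=\mu(\log t)/t$. Assume that for large $\tau$ the function $\mu$ is $C^2$ and
\begin{equation}\label{hyp}
1\les\mu(\tau)\les\tau^{1/5},\qquad|\mu'(\tau)|\les\mu(\tau)/\tau,\qquad|\mu''(\tau)|\les\mu(\tau)/\tau^2.
\end{equation}
Then \eqref{eq} is asymptotically complete if and only if
\begin{equation}\label{test}
\int^\infty E(t)e^{-2\pi tE(t)}\,dt=\int^\infty\mu(\tau)e^{-2\pi\mu(\tau)}\,d\tau=\infty .
\end{equation}
\end{theorem}

Evaluating the integral gives the following. Here $\log_n$ is the $n$-fold iterated logarithm, the formulas are assumed for large $t$, and ``complete'' means asymptotically complete.

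\begin{corollary}\label{cor}
\begin{enumerate}
\item Let $d=1$ or $3$. If $g=ct^{-1/2}$, then \eqref{eq} is complete for every $c>0$. If $g=c\sqrt{t^{-1}\log_2t}$, it is complete if and only if $c\le\sqrt{2/\pi}$.
\item Let $d=2$. If $g=4\pi/\log t$, then \eqref{eq} is complete. If $g=4\pi/(\log t-\log_3t-c)$, it is complete if and only if $2\pi c_We^c\le1$.
\item Let $d\le3$. If $2\pi tE(t)=\log_2t+a\log_3t$, then \eqref{eq} is complete if and only if $a\le2$.
\end{enumerate}
\end{corollary}

Thus there is no critical coupling constant at the scale $1/t$, and the transition follows a law of the iterated logarithm. Condition \eqref{test} resembles the test of Petrovsky \cite{Pe} for the heat equation. The exponent $1/5$ in \eqref{hyp} is only a convenience, since the transition occurs at $\mu\approx\log\tau$.

The constant $2\pi$ has a heuristic explanation, which is not used below. In the variables $\tau=\log t$ and $z=x/\sqrt t$, the free equation acquires the potential $-|z|^2/16$ (compare \cite{BK}), and the bound state has energy $-\mu$. It tunnels out with probability about $e^{-2\pi\mu}$ in each period $\mu^{-1}$.

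In the proof we separate the rank one singular part of the free evolution and eliminate the regular part. This is a time dependent form of the Feshbach reduction used for threshold expansions by Jensen and Nenciu \cite{JN} and by Erdo\u{g}an and Green \cite{EG}. It leaves a scalar Volterra equation, as in the zero-range theory \cite{Y4}. In logarithmic time this equation is governed by a Fourier multiplier. The imaginary part of the multiplier is exponentially small, and we control its contribution by conservation of mass.

Section~\ref{sec:exp} contains the expansions and an a priori estimate. In Section~\ref{sec:div} we prove completeness when \eqref{test} holds. In Section~\ref{sec:conv} we construct a solution that does not scatter when \eqref{test} fails.

\section{Expansions at zero energy and logarithmic time}\label{sec:exp}

Set $\nu=0$ if $d=2$, and $\nu=\frac12$ if $d=1,3$. Fix a large $N$, and let $X=\la x\ra^{-N}L^2$ and $X'=\la x\ra^NL^2$. Then $\psi\in X'$ and $W:X'\to X$ is bounded. Convolutions are in time. We write $\tilde q(\lambda)=\int e^{i\lambda t}q(t)\,dt$, and $t^{a+}$ stands for $t^{a+\epsilon}$ with $\epsilon>0$ arbitrarily small. In functions of $t$, $\mu$ means $\mu(\log t)$.

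Define kernels supported in $t>0$ by $G(t)=ie^{-itH_0}$ and
$$k(t)=\frac{e^{i\pi/4}}{\sqrt{4\pi t}}\quad(d=1,3),\qquad k(t)=\frac{\one_{t>1}}{4\pi t}\quad(d=2).$$
Then
\begin{equation}\label{exp}
G(t)=k(t)\la\cdot,\psi\ra\psi+b(t),\qquad\|b(t)\|_{X\to X'}\les t^{-1/2}(1+t)^{-1}.
\end{equation}
For $t\le1$ this follows from unitarity. For $t\geq1$ and $d=1,2$ it follows from the explicit kernel of $e^{it\Delta}$. For $t\geq1$ and $d=3$ it is the expansion of Jensen and Kato \cite{JK} at an exceptional point of the first kind.

Since $\psi\notin L^2$, the space $\mathcal D=\{f\in X:\la f,\psi\ra=0\}$ is dense in $L^2$. For $f\in\mathcal D$ we have $\|e^{-itH_0}f\|_{X'}\les\la t\ra^{-3/2}$, so $\Omega$ exists by Cook's argument. It follows that for every solution the profile
$$u^\sharp(t)=e^{itH_0}u(t)$$
converges weakly as $t\to\infty$.

When $d=2$ we also need the integral of $b$. As $\epsilon\downarrow0$, compare $\int e^{-i\epsilon t}G(t)\,dt=(H_0+\epsilon)^{-1}$, whose kernel is $\frac1{2\pi}K_0(\sqrt\epsilon|x-y|)$, with
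$$\int_1^\infty e^{-i\epsilon t}\,\frac{dt}t=-\log\epsilon-\gamma-\frac{i\pi}2+o(1).$$
This gives
\begin{equation}\label{B}
\int_0^\infty b(t)\,dt=B+\frac{\gamma+i\pi/2}{4\pi}\la\cdot,1\ra1,\qquad B(x,y)=-\frac1{2\pi}\Big(\log\frac{|x-y|}2+\gamma\Big).
\end{equation}
Note that $4\pi\la BW,W\ra=\log c_W$. We put
$$b_0=\int_0^\infty\la b(t)W,W\ra\,dt=\frac1{4\pi}\Big(\log c_W+\gamma+\frac{i\pi}2\Big).$$

\begin{lemma}\label{smooth}
Let $J$ be a bounded interval. Then
$$\Big\|\int_Je^{isH_0}F(s)\,ds\Big\|_2\les\la|J|\ra^{\nu/2}\|F\|_{L^2(J;X)},\qquad\|e^{-itH_0}f\|_{L^2(J;X')}\les\la|J|\ra^{\nu/2}\|f\|_2 .$$
If $d=1,3$ and $q=\one_J\la F,\psi\ra$, then
\begin{equation}\label{massodd}
\Big\|\int_Je^{isH_0}F(s)\,ds\Big\|_2^2=\frac1{2\pi}\int_0^\infty\lambda^{-1/2}|\tilde q(\lambda)|^2d\lambda+O\big(\|F\|^2_{L^2(J;X)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Extend $F$ by zero and let $q=\la F,\psi\ra$. By \eqref{exp},
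$$\Big\|\int e^{isH_0}F\,ds\Big\|_2^2=2\im\int\la G*F,F\ra\,dt=2\im\int(k*q)\bar q\,dt+O(\|F\|_{L^2X}^2).$$
If $d=2$, then $\im\tilde k$ is bounded. If $d=1,3$, then $\im\tilde k(\lambda)=\frac12\lambda^{-1/2}\one_{\lambda>0}$ and $\|k\|_{L^1(0,|J|)}\les|J|^{1/2}$. This proves \eqref{massodd} and the first bound. The second bound is dual to the first.
\end{proof}

For $d=2$, Plancherel's theorem gives a substitute for \eqref{massodd}:
\begin{equation}\label{masseven}
\Big\|\int_Je^{isH_0}F(s)\,ds\Big\|_2^2=\frac1{4\pi^2}\int_{\R^2}\Big|\int_Je^{is|\xi|^2}\hat F(s,\xi)\,ds\Big|^2d\xi .
\end{equation}

Given a solution $u$ and an initial time $t_0$, define for $t>t_0$
$$F=gWu,\qquad q=\la F,\psi\ra,\qquad u_0=e^{-i(t-t_0)H_0}u(t_0),\qquad R=u_0+b*F,$$
and let these vanish for $t<t_0$. Duhamel's formula reads $u=(k*q)\psi+R$. Multiplying by $gW$ and pairing with $\psi$, we obtain
\begin{equation}\label{sys}
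q/g-k*q=\la WR,\psi\ra,\qquad F=qW\psi+g\big(WR-\la WR,\psi\ra W\psi\big).
\end{equation}

\begin{lemma}\label{apriori}
There is $T$ such that every solution satisfies
$$\|gWu\|^2_{L^2(t,2t;X)}\les\mu E(t)^\nu\|u\|_2^2,\qquad t\ge T.$$
\end{lemma}

\begin{proof}
On $[t,2t]$ the function $E$ is comparable to $E(t)$. Divide this interval into $O(\mu)$ intervals $J$ with $c/(2E(t))\le|J|\le c/E(t)$, where $c$ is a small constant. On each $J$ use \eqref{sys}, with $t_0$ the left endpoint, and take norms in $L^2(J)$.

We have $\|R\|\les\|u_0\|+\|F\|$. Since $g$ is small, the second equation gives $\|F\|\les\|q\|+\sup_Jg\cdot\|u_0\|$. The first equation then gives
$$\big(\inf_Jg^{-1}-\|k\|_{L^1(0,|J|)}-C\big)\|q\|\les\|u_0\|,$$
with $C$ independent of $c$.

If $d=2$, the bracket is at least $\frac1{4\pi}\log\frac1c-C'$. If $d=1,3$, it is at least $(C'^{-1}-C'\sqrt c)E^{-1/2}-C$. In both cases it is $\gtrsim E^{-\nu}$ for small $c$ and large $t$. As $g\les E^\nu$, Lemma~\ref{smooth} yields $\|F\|\les E^\nu\|u_0\|\les E^{\nu/2}\|u\|_2$. Now square and sum over $J$.
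\end{proof}

We pass to the variable $\tau=\log t$, and write $D=-i\partial_\tau$. A function $q$ on $(0,\infty)$ corresponds to a function $Q$ on $\R$ by
\begin{equation}\label{qQ}
q(t)=t^{-(1+\nu)/2}Q(\log t).
\end{equation}
With $\Psi=\Gamma'/\Gamma$, define
\begin{align*}
m(y)&=\Psi(\tfrac12+iy)-\tfrac{i\pi}2,&m_0&=\re m,&h(\mu)&=\log\mu&&(d=2),\\
m(y)&=-e^{i\pi/4}\frac{\Gamma(\frac14+iy)}{\Gamma(\frac34+iy)},&m_0&=-|m|,&h(\mu)&=-\mu^{-1/2}&&(d=1,3),
\end{align*}
and in all cases
$$r(y)=\big|\Gamma\big(\tfrac{1-\nu}2+iy\big)\big|e^{-\pi y/2}.$$
For $d=2$ we also set
$$Lq(t)=\int_0^\infty\big(q(t-s)-\one_{s<1}q(t)\big)\frac{ds}s,$$
so that
\begin{equation}\label{kL}
4\pi\,k*q(t)-Lq(t)=\int_0^1\big(q(t)-q(t-s)\big)\frac{ds}s .
\end{equation}

The function $Q=e^{iy\tau}$ corresponds to $q=t^{z-1}\one_{t>0}$ with $z=\frac{1-\nu}2+iy$. For this $q$, Euler's integrals give $\tilde q(\lambda)=\Gamma(z)e^{i\pi z/2}\lambda^{-z}$ for $\lambda>0$, and
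$$k*q=\frac{e^{i\pi/4}\Gamma(z)}{2\Gamma(z+\frac12)}t^{z-\frac12}\quad(d=1,3),\qquad Lq=(\log t-\gamma-\Psi(z))t^{z-1}\quad(d=2).$$
Combining these formulas with \eqref{E}, we find
\begin{align}
\int_0^\infty\lambda^{-\nu}|\tilde q(\lambda)|^2d\lambda&=\|r(D)Q\|_2^2,\label{flux}\\
q/g-k*q&=\tfrac12t^{-1/4}\big(m(D)-h(\mu)\big)Q\qquad(d=1,3),\label{Modd}\\
q/g-\tfrac1{4\pi}Lq-b_0q&=\tfrac1{4\pi}t^{-1/2}\big(m(D)-h(\mu)\big)Q\qquad(d=2).\label{Meven}
\end{align}
The operator $m(D)$ is causal. Indeed, for every real $y$,
\begin{equation}\label{kernel}
m(D)Q(\tau)=m(y)Q(\tau)+\int_0^\infty\kappa(s)\big(Q(\tau-s)-e^{-iys}Q(\tau)\big)\,ds,
\end{equation}
where $\kappa(s)$ is a constant multiple of $e^{-(1-\nu)s/2}(1-e^{-s})^{\nu-1}$.

The reflection formula for $\Gamma$ shows that $\im m=-\pi(1+e^{2\pi y})^{-1}$ if $d=2$, and that
$$m(y)=-\tfrac1{2\pi}|\Gamma(\tfrac14+iy)|^2(e^{\pi y}+ie^{-\pi y})$$
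if $d=1,3$. Together with Stirling's formula, this yields the following facts.
\begin{itemize}
\item[(a)] The function $m_0$ is smooth and even, and $m_0(y)=h(|y|)+O(|y|^{-2-\nu})$ as $|y|\to\infty$. This relation may be differentiated. Also $|m-h(\mu)|\ge|m_0-h(\mu)|$.
\item[(b)] As $y\to+\infty$, the function $m-m_0$ and its first two derivatives are $O(r^2)$.
\item[(c)] We have $r(y)\approx\la y\ra^{-\nu/2}(1+e^{\pi y})^{-1}$. For $n\ge1$, $|r^{(n)}(y)|\les\la y\ra^{-n-\nu/2}$ and $|m^{(n)}(y)|\les\la y\ra^{-n}$.
\end{itemize}
The test \eqref{test} is the same in every dimension because
\begin{equation}\label{rate}
\mu^{1+\nu}r(\mu)^2\approx\mu e^{-2\pi\mu},\qquad\mu\gtrsim1 .
\end{equation}

\begin{lemma}\label{symbol}
Let $a=\frac{1+\nu}2$. For $y\in\R$ and $\mu\gtrsim1$,
\begin{align}
1&\les r(y)/r(\mu)+\mu^{1+\nu}|m(y)-h(\mu)|,\label{s1}\\
\la y\ra^{-a}&\les\mu^{-a}+|m(y)-h(\mu)|.\label{s2}
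\end{align}
\end{lemma}

\begin{proof}
Let $C_1$ be a large constant. If $|y|\le\mu+C_1$, then $r(y)\gtrsim r(\mu)$ by (c). Otherwise (a) gives
$$m_0(y)-h(\mu)\ge h(\mu+1)-h(\mu)-CC_1^{-1}\mu^{-1-\nu}\gtrsim\mu^{-1-\nu}.$$
This proves \eqref{s1}.

The bound \eqref{s2} is trivial if $\la y\ra\ge c\mu$. If $\la y\ra<c\mu$ and $c$ is small, then $|m_0(y)-h(\mu)|\gtrsim\la y\ra^{-\nu}\ge\la y\ra^{-a}$.
\end{proof}

\section{The case of a divergent integral}\label{sec:div}

Fix a large $T$. The data $u(T)$ for which $u^\sharp$ converges form a closed subspace, so it is enough to treat $u(T)\in\mathcal D$. In this section constants may depend on $u$. We first reduce the problem to a scalar equation.

\begin{prop}\label{reduce}
There is a function $Q$, supported in $\tau\ge\log T$, such that
\begin{gather}
\|Q\|^2_{L^2(\tau,\tau+1)}\les\mu(\tau)^{1+\nu},\label{Q1}\\
(m(D)-h(\mu))Q\in L^2(\R),\qquad r(D)Q\in L^2(\R),\label{Q2}\\
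\|u^\sharp(e^{\sigma'})-u^\sharp(e^\sigma)\|_2\les\|r(D)\one_{(\sigma,\sigma')}Q\|_2+o(1).\label{Q3}
\end{gather}
The last term tends to zero as $\sigma\to\infty$, uniformly in $\sigma'>\sigma$.
\end{prop}

\begin{proof}
We use \eqref{sys} with $t_0=T$. Note that $u_0\in L^2(\R;X')$, and that
\begin{equation}\label{prof}
u^\sharp(t')-u^\sharp(t)=i\int_t^{t'}e^{isH_0}F(s)\,ds.
\end{equation}
The norm of the left side is at most $2\|u\|_2$.

\emph{The cases $d=1,3$.} Let $Q$ correspond to $q$ by \eqref{qQ}. Lemma~\ref{apriori} gives \eqref{Q1}. It also gives $F\in L^2X$, and hence $R\in L^2X'$. The first part of \eqref{Q2} follows from \eqref{sys} and \eqref{Modd}.

By \eqref{prof}, \eqref{massodd} and \eqref{flux} we obtain \eqref{Q3}. The same identities bound $\|r(D)\one_{(-\infty,\sigma')}Q\|_2$ uniformly in $\sigma'$. Letting $\sigma'\to\infty$ in the sense of tempered distributions shows that $r(D)Q\in L^2$.

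\emph{The case $d=2$.} Here $F$ need not be square integrable. However, $g\approx1/\log t$ and $|(1/g)'|\les1/t$. Lemma~\ref{apriori} therefore gives
$$\|gF\|_{L^2X}^2\les\sum_nn^{-2}n^{1/5}<\infty .$$
Moreover $g(t)\les g(t')$ for $T\le t'\le t$. So for every integrable kernel $K$ supported in $t>0$,
\begin{equation}\label{mono}
\|g\,(K*F)\|_{L^2}\les\|K\|_{L^1}\|gF\|_{L^2},
\end{equation}
and the same holds with $q$ in place of $F$. In particular $gR\in L^2X'$. By \eqref{sys},
\begin{equation}\label{FqW}
F-qW\in L^2X,\qquad q-Z\in L^2,\qquad\text{where }Z=g\,(k*q).
\end{equation}

Write $\Delta_sq(t)=q(t)-q(t-s)$. We claim that
\begin{equation}\label{diff}
\|\Delta_sq\|_2\les\log(2+s),\qquad s>0.
\end{equation}
It suffices to prove this for $Z$. We have
$$\Delta_sZ(t)=g(t)\,(\Delta_sk*q)(t)+\Big(\frac{g(t)}{g(t-s)}-1\Big)Z(t-s),$$
where the last term is absent if $t-s<T$. Since $\|\Delta_sk\|_1\les\log(2+s)$, the first term is controlled by \eqref{mono}. In the second term the bracket is $O(\min(1,\frac s{t-s}))$, and $\|Z\|^2_{L^2(2^n,2^{n+1})}\les n^{1/5}$. Its squared norm is thus
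$$\les\sum_n\min(1,2^{-n}s)^2n^{1/5}\les\log^{6/5}(2+s).$$
This proves \eqref{diff}.

By \eqref{FqW}, the right side of the first equation in \eqref{sys} differs from $\la bW,W\ra*q$ by an $L^2$ function. By \eqref{diff} and \eqref{exp}, this convolution differs from $b_0q$ by an $L^2$ function. Hence
$$q/g-k*q-b_0q\in L^2 .$$

Choose $\varphi\in C_c^\infty(0,1)$ with $\int\varphi=1$, and put $p=\varphi*q$. Then $p$ is smooth and bounded. By \eqref{diff}, both $p-q$ and $p'$ lie in $L^2$. Also $\varphi*(q/g)-p/g=O(t^{-1}|\varphi|*|q|)$ lies in $L^2$. Convolving the last equation with $\varphi$ and using \eqref{kL}, we arrive at
$$p/g-\tfrac1{4\pi}Lp-b_0p\in L^2 .$$
Let $Q$ correspond to $p$ by \eqref{qQ}. Then \eqref{Q1} follows from Lemma~\ref{apriori}, and the first part of \eqref{Q2} follows from \eqref{Meven}.

Finally, $F-pW\in L^2X$. By Lemma~\ref{smooth}, this difference contributes a bounded term to \eqref{prof}, which tends to zero as $t\to\infty$ uniformly in $t'>t$. Put $p_J=\one_Jp$ with $J=(t,t')$. By \eqref{masseven}, the contribution of $pW$ has squared norm
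$$\frac1{4\pi^2}\int|\hat W(\xi)|^2\,|\tilde p_J(|\xi|^2)|^2\,d\xi.$$
Since $\hat W$ is bounded, \eqref{flux} gives \eqref{Q3}.

Since $\hat W(0)=1$, we also see that $\int_0^{\lambda_0}|\tilde p_J|^2\les1$ for some $\lambda_0>0$, uniformly in $J$. An integration by parts gives
$$\int_{\lambda_0}^\infty|\tilde p_J|^2\,d\lambda\les\|p\|_\infty^2+\|p'\|_2^2.$$
Therefore $r(D)Q\in L^2$, as in the previous case.
\end{proof}

We will localize $Q$ to intervals of two kinds at once: long enough that the cutoffs nearly commute with $m(D)$ and $r(D)$, and short enough that $\mu$ is nearly constant on them. Let $I_j=[j^4,(j+1)^4]$. Choose smooth nondecreasing functions $\theta_j$, equal to $0$ on the left of $I_j$ and to $1$ on its right, with $|\theta_j'|\les j^{-3}$.

\begin{lemma}\label{comm}
If $P$ is $m$ or $r$, then $\|[P(D),\theta_j]Q\|_2\les j^{-9/10}$. Moreover, for every $f\in L^2(\R)$,
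\begin{equation}\label{avg}
\int_\R\big\|[r(D),\one_{(\sigma,\infty)}]f\big\|_2^2\,d\sigma\les\|\la D\ra^{-a}f\|_2^2,\qquad a=\tfrac{1+\nu}2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the convolution kernel of $P(D)$. By (c), all derivatives of $P$ of positive order are in $L^2$. Hence $sK(s)$ is integrable against any power of $s$.

The difference $\theta_j(\tau-s)-\theta_j(\tau)$ is $O(j^{-3}|s|)$, and it vanishes unless $\tau-s\in I_j+[-|s|,|s|]$. By \eqref{Q1} and \eqref{hyp}, the squared $L^2$ norm of $Q$ on this interval is
$$\les(j^3+|s|)(j^4+|s|)^{3/10}\les j^{21/5}\la s\ra^2 .$$
The first claim now follows from Minkowski's inequality.

On the Fourier side, the commutator in \eqref{avg} has kernel
$$\frac{r(y)-r(y')}{2\pi i(y-y')}\,e^{-i(y-y')\sigma}.$$
By Plancherel's theorem in $\sigma$, it remains to check that
$$\int\frac{|r(y)-r(y')|^2}{(y-y')^2}\,dy\les\la y'\ra^{-1-\nu}.$$
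Where $|y-y'|\le\frac12\la y'\ra$, use the bound on $r'$ in (c). Elsewhere the integrand is $\les(\la y\ra^{-\nu}+\la y'\ra^{-\nu})(\la y\ra+\la y'\ra)^{-2}$, and this suffices because $\nu<1$.
\end{proof}

\begin{proof}[Proof of completeness when \eqref{test} holds]
Put
$$\chi_j=\theta_{j-1}-\theta_{j+1},\qquad Q_j=\chi_jQ,\qquad\mu_j=\mu(j^4).$$
We write $\epsilon_j$ for square summable sequences, which may change from line to line. By \eqref{hyp}, $|\mu-\mu_j|\les j^{-1/5}$ on the support of $\chi_j$. Thus \eqref{Q2} and Lemma~\ref{comm} give
\begin{equation}\label{block}
\|r(D)Q_j\|_2\le\epsilon_j,\qquad\|(m(D)-h(\mu_j))Q_j\|_2\le\epsilon_j+Cj^{-1/5}\mu_j^{-1-\nu}\|Q_j\|_2 .
\end{equation}

Apply \eqref{s1} to the Fourier transform of $Q_j$. For large $j$ the resulting term $Cj^{-1/5}\|Q_j\|_2$ can be absorbed on the left. Since $\mu^{1+\nu}r(\mu)$ is bounded, we obtain
$$r(\mu_j)\|Q_j\|_2\le\epsilon_j .$$
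Next, \eqref{s2} and \eqref{block} give
$$\|\la D\ra^{-a}Q_j\|_2\les\mu_j^{-a}\|Q_j\|_2+\epsilon_j.$$
Set $\omega_j=\mu_je^{-2\pi\mu_j}$. The last two bounds and \eqref{rate} show that
$$\sum_j\omega_j\|\la D\ra^{-a}Q_j\|_2^2<\infty .$$

By \eqref{avg} we can choose $\sigma_j\in I_j$ so that $\delta_j=\|[r(D),\one_{(\sigma_j,\infty)}]Q_j\|_2$ satisfies $|I_j|\delta_j^2\les\|\la D\ra^{-a}Q_j\|_2^2$. Then $\sum\omega_j|I_j|\delta_j^2<\infty$. On the other hand, \eqref{test} says that $\sum\omega_j|I_j|=\infty$. Hence $\delta_j\to0$ along a subsequence.

For $l\ge j+3$,
$$\one_{(\sigma_j,\sigma_l)}Q=\one_{(\sigma_j,\infty)}Q_j+(\theta_{j+1}-\theta_{l-1})Q+\one_{(-\infty,\sigma_l)}Q_l .$$
Using \eqref{block} and Lemma~\ref{comm} once more,
$$\|r(D)\one_{(\sigma_j,\sigma_l)}Q\|_2\le\delta_j+\delta_l+\epsilon_j+\epsilon_l+\|r(D)Q\|_{L^2(j^4,\infty)} .$$
By \eqref{Q2} and \eqref{Q3}, the sequence $u^\sharp(e^{\sigma_j})$ is Cauchy along the subsequence. The weak limit of $u^\sharp(t)$ therefore has norm $\|u\|_2$. Since $\|u^\sharp(t)\|_2=\|u\|_2$ for all $t$, the convergence is strong.
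\end{proof}

\section{The case of a convergent integral}\label{sec:conv}

Assume now that the integral in \eqref{test} converges. Since $\mu'$ is bounded and $\mu\gtrsim1$, this forces $\mu\to\infty$. We build an approximate solution of the scalar equation, and then a solution of \eqref{eq} that stays close to the corresponding wave.

\begin{lemma}\label{wkb}
For large $\tau$, define $y(\tau)>0$ by $m_0(y(\tau))=h(\mu(\tau))$, and let $A=m_0'(y)^{-1/2}$ and $S'=y$. Let $Q_0$ be a $C^2$ function that equals $Ae^{iS}$ for large $\tau$ and vanishes on a left half-line. Then $A\approx\mu^{(1+\nu)/2}$, and for large $\tau$,
$$\big|(m(D)-h(\mu))Q_0\big|\les A\,\big(r(\mu)^2+\mu^2\tau^{-2}\big).$$
\end{lemma}

\begin{proof}
By (a) and \eqref{hyp}, $y=\mu+O(1/\mu)$ and $A\approx\mu^{(1+\nu)/2}$. For $n=1,2$ we also have $y^{(n)}=O(\mu\tau^{-n})$ and $(\log A)^{(n)}=O(\tau^{-n})$.

For $0\le s\le\tau/2$, the ratio $A(\tau-s)/A(\tau)$ is bounded above and below. Taylor's formula gives
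$$\frac{Q_0(\tau-s)}{Q_0(\tau)}=e^{-iys}\Big(1-\frac{A'}As+\frac i2y's^2+O\big(s^2\la s\ra^2\mu^2\tau^{-2}\big)\Big),$$
with $y$, $y'$ and $A'/A$ evaluated at $\tau$. Insert this in \eqref{kernel}. The range $s>\tau/2$ contributes an exponentially small error. We use
$$\int s\kappa(s)e^{-iys}\,ds=im'(y),\qquad\int s^2\kappa(s)e^{-iys}\,ds=-m''(y),$$
to obtain
$$\frac{(m(D)-h(\mu))Q_0}{Q_0}=m(y)-m_0(y)-i\Big(\frac{A'}Am'(y)+\frac12y'm''(y)\Big)+O(\mu^2\tau^{-2}).$$
By the choice of $A$, the bracket vanishes when $m$ is replaced by $m_0$. The lemma follows from (b), since $r(y)\approx r(\mu)$.
\end{proof}

Next we choose the spatial profile of the source. We need $\Phi(t)\in X$ and $\phi(t)\in X'$ with
$$\Phi=gW\phi,\qquad\la\Phi,\psi\ra=1.$$
If $d=1,3$, take $\Phi=W\psi$ and $\phi=\psi/g$, and put $\mu_*=\mu$.

If $d=2$, the regular part $B$ must be taken into account. For small $g$ set
$$\frac1{g\ell}=\int(1-gWB)^{-1}W\,dx,\qquad\Phi=g\ell\,(1-gWB)^{-1}W,\qquad\phi=\ell+B\Phi .$$
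The two required identities hold, and $\Phi$ depends analytically on $g$. Moreover
$$4\pi\ell=4\pi/g-\log c_W+\eta(g),$$
where $\eta$ is real and analytic with $\eta(0)=0$. Put $\mu_*=\mu e^{-\eta(g)}$. As a function of $\tau$, $g$ has $n$th derivative $O(\tau^{-n-1})$ for $n\le2$. Hence $\mu_*$ satisfies \eqref{hyp}, and $\mu_*-\mu\to0$.

In all cases, let $Q_0$ be given by Lemma~\ref{wkb} for $\mu_*$, chosen to vanish until $g$ is small. Let $q_0$ correspond to $Q_0$ by \eqref{qQ}. Define
$$\Xi=q_0\Phi,\qquad w=G*\Xi,\qquad e=w-q_0\phi .$$
Then $w$ is continuous with values in $L^2$, and $i\partial_tw=H_0w-\Xi$ in the sense of Duhamel's formula. Therefore
\begin{equation}\label{approx}
i\partial_tw-H(t)w=gWe .
\end{equation}

\begin{lemma}\label{error}
We have
$$\sum_{t=2^n\ge T}\big(\mu E(t)^\nu\big)^{1/2}\|e\|_{L^2(t,2t;X')}<\infty .$$
\end{lemma}

\begin{proof}
Let $Z_0=(m(D)-h(\mu_*))Q_0$. By \eqref{exp}, $w=(k*q_0)\psi+b*\Xi$.

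If $d=1,3$, then $\|b*\Xi\|_{X'}\les t^{-3/4+}$. By \eqref{Modd},
$$e=-\tfrac12t^{-1/4}Z_0\psi+O_{X'}(t^{-3/4+}).$$

If $d=2$, then $|q_0|+\|\Xi\|_X\les t^{-1/2+}$, and the time derivatives of $q_0$ and $\Xi$ are $O(t^{-3/2+})$. Splitting the convolution at $s=t/2$ and using \eqref{exp} and \eqref{B}, we get
$$b*\Xi=q_0\Big(B\Phi+\frac{\gamma+i\pi/2}{4\pi}\Big)+O_{X'}(t^{-1+}).$$
By \eqref{kL}, $k*q_0=\frac1{4\pi}Lq_0+O(t^{-3/2+})$. We also have $\ell-\frac{\gamma+i\pi/2}{4\pi}=\frac1g-b_0+\frac\eta{4\pi}$. Thus \eqref{Meven} gives
$$e=-\tfrac1{4\pi}t^{-1/2}Z_0+O_{X'}(t^{-1+}).$$

In both cases the term of the series with index $t$ is
$$\les\mu^{(1+\nu)/2}\sup_{[\log t,\log2t]}|Z_0|+t^{-1/2+}\les\mu e^{-2\pi\mu}+\mu^{7/2}\tau^{-2}+t^{-1/2+},$$
by Lemma~\ref{wkb} and \eqref{rate}. The first term on the right is summable because the integral in \eqref{test} converges and $\mu'$ is bounded. The second is $O(\tau^{-13/10})$, and the third is geometric in $n$.
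\end{proof}

\begin{proof}[Proof of incompleteness when \eqref{test} fails]
We first show that the profile $w^\sharp(t)=e^{itH_0}w(t)$ oscillates by a fixed amount. Let $E=E(t)$ and $J=[t,t+1/E]$, and note that $|J|=o(t)$.

On $J$ we have $|q_0|^2\approx E^{1+\nu}$, and the argument of $q_0$ has derivative $(1+o(1))E$. For $0\le\lambda\le E$, the argument of $e^{i\lambda s}q_0(s)$ therefore varies on $J$ by at most $2+o(1)<\pi$. Hence
$$\Big|\int_Je^{i\lambda s}q_0(s)\,ds\Big|\gtrsim E^{(\nu-1)/2},\qquad0\le\lambda\le E.$$
For $d=1,3$ we apply \eqref{massodd}, whose error term is $O(E^{1/2})$. For $d=2$ we apply \eqref{masseven} on $|\xi|^2\le E$, where $\hat\Phi=1+O(|\xi|)$. In either case there is $c_0>0$ such that
\begin{equation}\label{osc}
\|w^\sharp(t+1/E)-w^\sharp(t)\|_2=\Big\|\int_Je^{isH_0}\Xi(s)\,ds\Big\|_2\ge c_0
\end{equation}
for all large $t$.

Now let $u$ be the solution of \eqref{eq} with $u(t_1)=w(t_1)$. For every solution $v$ of \eqref{eq} and every $t\ge t_1$, equation \eqref{approx} gives
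$$|\la u(t)-w(t),v(t)\ra|\le\int_{t_1}^t\|e(s)\|_{X'}\|g(s)Wv(s)\|_X\,ds .$$
By Lemmas~\ref{apriori} and~\ref{error}, the right side is at most $\frac{c_0}3\|v\|_2$ once $t_1$ is large enough. Since $v(t)$ is arbitrary,
$$\|u^\sharp(t)-w^\sharp(t)\|_2\le c_0/3\qquad\text{for all }t\ge t_1.$$
By \eqref{osc}, $u^\sharp(t)$ does not converge. This completes the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
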